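\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sensitive dependence of Gibbs measures]{A short proof of the sensitive dependence \\ of Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

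\begin{abstract}
Coronel and Rivera-Letelier showed that an arbitrarily small perturbation of a suitable interaction can make its Gibbs measures diverge along any prescribed sequence of temperatures going to zero.
We give short proofs of their two theorems, for smooth one-dimensional $XY$~models and for Lipschitz potentials on a full shift of any dimension.
The perturbation is a series of penalties whose weights are taken from the prescribed temperatures.
At each of the chosen temperatures only one term matters, and a single inequality locates the Gibbs measures.
\end{abstract}

\maketitle

\section{Introduction}
Cooling a lattice system need not bring its Gibbs measures to a limit.
The first examples are due to van~Enter and Ruszel~\cite{vEnRus07} for continuous spins, and to Chazottes and Hochman~\cite{ChaHoc10} for a finite alphabet.
Coronel and Rivera-Letelier~\cite{CorRiv15} then proved that the divergence can be made to occur along temperatures given in advance.

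In their terminology, an interaction is \emph{chaotic} if there is a sequence of inverse temperatures tending to~$+\infty$ along which no choice of Gibbs measures converges.
It is \emph{sensitive} if, for every sequence of inverse temperatures tending to~$+\infty$, it has arbitrarily small perturbations for which no choice of Gibbs measures converges along that sequence.
Theorems~A and~B of~\cite{CorRiv15} assert the existence of sensitive interactions, in a precise form recalled below.
The aim of this note is to prove both theorems by a short direct argument.

The mechanism behind the divergence is not new.
We use the nested wells, alternately ferromagnetic and antiferromagnetic, of~\cite{vEnRus07}; the comparison of block counts through the variational principle of~\cite[\S3]{ChaHoc10}; and, from~\cite{CorRiv15}, a series of penalties attached to two nested families of sets of interlaced sizes.
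The simplification lies in how the series is chosen and estimated.
In~\cite{CorRiv15} the weights are fixed once and for all, and the phase favored by each term is adapted to the given temperatures.
This requires control over whole intervals of temperatures and over all sequences of phases.
Here the phases simply alternate, and \emph{the weights are the temperatures themselves}.
All the terms have the same sign, so a pointwise comparison isolates one of them.
This replaces the case analysis of~\cite[\S2.2]{CorRiv15} and the continuity lemmas for equilibrium states of~\cite[\S3]{CorRiv15}.
We use no result of that paper.
Its Main Lemmas also give information on intervals of temperatures, which the theorems do not require and which we do not reprove.

\subsection{One-dimensional \texorpdfstring{$XY$}{XY} models}
Put~$\T := \R/\Z$.
A continuous function~$U \colon \T \to \R$ defines a nearest-neighbor interaction on~$\T^{\Z}$, in which the bond~$\{n, n+1\}$ has energy~$-U(\theta_n - \theta_{n+1})$.
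We write~$\rho_U$ for its unique Gibbs measure, see Lemma~\ref{l:walk}.
The \emph{ferromagnetic phase} is the law of the configuration in which~$\theta_0$ is uniform and all the differences~$\theta_n - \theta_{n+1}$ equal~$0$.
The \emph{antiferromagnetic phase} is defined in the same way, with all the differences equal to~$\tfrac12$.

\begin{theoalph}[Sensitivity for $XY$~models]
\label{t:XY}
Let~$U_0 \colon \T \to \R$ be a smooth function attaining its maximum at every point of a neighborhood of~$\{0, \tfrac12\}$, and let~$(\hbeta_\ell)_{\ell \in \N}$ be positive numbers tending to~$+\infty$.
Then every $C^\infty$ neighborhood of~$U_0$ contains a function~$U$ for which both the ferromagnetic and the antiferromagnetic phase are accumulation points of~$(\rho_{\hbeta_\ell U})_{\ell \in \N}$.
\end{theoalph}

Theorem~A of~\cite{CorRiv15} states that some smooth~$U_0$ satisfies this conclusion.
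As in that paper, there are both chaotic and non-chaotic choices of~$U_0$, see Remark~\ref{r:XY}.

\subsection{Symbolic space}
Let~$d \ge 1$, let~$G$ be~$\Z^d$ or~$\N_0^d$, and let~$F$ be a finite set with two distinguished symbols~$0$ and~$1$.
On~$\Sigma := F^G$ we use the distance
$$ \dist(x, y) := 2^{-\min\{\|g\|_\infty \,:\, x_g \neq y_g\}}, $$
and we write~$\|\varphi\|_{\Lip}$ for the sum of the supremum norm and the Lipschitz constant of~$\varphi \colon \Sigma \to \R$.
The shift action is~$(\sigma^g x)_{g'} := x_{g+g'}$.
An \emph{equilibrium state} for~$\varphi$, called a translation invariant Gibbs measure in~\cite{CorRiv15}, is an invariant probability measure~$\rho$ that maximizes~$h_\rho + \int \varphi \dd\rho$, where~$h_\rho$ is the entropy.

Denote by~$\overline{0}$ and~$\overline{1}$ the configurations identically equal to~$0$ and to~$1$.
Call a configuration \emph{almost constant} if it differs from one of these at no more than one site.

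\begin{theoalph}[Sensitivity for finite alphabets]
\label{t:symbolic}
Let~$\varphi_0 \colon \Sigma \to \R$ be a locally constant function attaining its maximum at every almost constant configuration, and let~$(\hbeta_\ell)_{\ell \in \N}$ be positive numbers tending to~$+\infty$.
Then for every~$\varepsilon > 0$ there is a potential~$\varphi$ with~$\|\varphi - \varphi_0\|_{\Lip} \le \varepsilon$ and the following property.
If~$\rho_\ell$ is any equilibrium state for~$\hbeta_\ell \varphi$, then both~$\delta_{\overline{0}}$ and~$\delta_{\overline{1}}$ are accumulation points of~$(\rho_\ell)_{\ell \in \N}$.
\end{theoalph}

Theorem~B of~\cite{CorRiv15} asks, for some Lipschitz~$\varphi_0$, for accumulation measures supported on two fixed complementary open sets~$U^+$ and~$U^-$.
It follows by taking~$U^+ := \{x_0 = 0\}$ and~$U^- := \{x_0 \neq 0\}$.
Again there are both chaotic and non-chaotic choices of~$\varphi_0$, see Remark~\ref{r:symbolic}.

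For~$d = 1$, a Lipschitz potential whose Gibbs measures oscillate between~$\delta_{\overline{0}}$ and~$\delta_{\overline{1}}$ was also obtained by Bissacot, Garibaldi, and Thieullen~\cite{BisGarThi18}, from explicit formulas for the transfer operator.
In that dimension~$\varphi$ cannot be locally constant, by a theorem of Br\'emont~\cite{Bre03}; see~\cite{JenPol26} for an elementary proof.
For chaotic interactions of finite range in higher dimension, a harder problem that we do not address, see~\cite{ChaHoc10,ChaShi20,BarBisDalThi22,GaySabTaa23}.

We deduce Theorem~\ref{t:symbolic} from the next statement.
A \emph{subshift} is a nonempty closed set~$X \subset \Sigma$ such that~$\sigma^g(X) \subset X$ for all~$g$ in~$G$.

\begin{mainlemma}
Let~$(X_k)_{k \ge 1}$ be subshifts such that for every~$k$,
$$ X_{k+2} \subset X_k \quad \text{and} \quad \htop(X_{k+1}) < \htop(X_k). $$
Let~$\varphi_0$ be a Lipschitz function attaining its maximum at every point of~$X_1 \cup X_2$, and let~$\varepsilon > 0$.
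Then for every sequence of positive numbers tending to~$+\infty$ there are a subsequence~$(\beta_k)_{k \ge 1}$ and a potential~$\varphi$ with~$\|\varphi - \varphi_0\|_{\Lip} \le \varepsilon$, such that the following holds.
If~$\rho_k$ is any equilibrium state for~$\beta_k \varphi$, then the accumulation points of~$(\rho_{2k})_k$ are supported on~$\bigcap_k X_{2k}$, and those of~$(\rho_{2k+1})_k$ on~$\bigcap_k X_{2k+1}$.
\end{mainlemma}

The Main Lemma also has the following consequence, which is not needed for the theorems.

\begin{coro}
\label{c:realization}
Let~$X^+$ and~$X^-$ be disjoint uniquely ergodic subshifts of equal topological entropy, with invariant measures~$\rho^+$ and~$\rho^-$.
For every sequence of positive numbers~$(\hbeta_\ell)_{\ell \in \N}$ tending to~$+\infty$ there is a Lipschitz potential~$\varphi$ such that every sequence of equilibrium states for~$(\hbeta_\ell \varphi)_{\ell \in \N}$ accumulates on both~$\rho^+$ and~$\rho^-$.
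\end{coro}

This extends~\cite[Corollary~1.1]{CorRiv15}, where~$d = 1$, the subshifts are minimal, and the temperatures are not prescribed.

\subsection{The perturbation}
In both settings the perturbation is supplied by the following observation.

\begin{lemm}
\label{l:series}
Let~$(X_k)_{k \ge 1}$ be subsets of a set~$\Omega$ with~$X_{k+2} \subset X_k$, and for each~$k$ let~$f_k \colon \Omega \to [0, M_k]$ vanish on~$X_k \cup X_{k+1}$.
Let~$\varepsilon$ and~$(\eta_k)_{k \ge 1}$ be positive.
Then every sequence of positive numbers tending to~$+\infty$ has a subsequence~$(\beta_k)_{k \ge 1}$ such that~$\sum_k M_k/\beta_k \le \varepsilon$, and such that~$\psi := \sum_k f_k/\beta_k$ satisfies, for every~$k$,
\begin{equation}
\label{e:sandwich}
\beta_k \psi \ge f_k \text{ on } \Omega
\qquad \text{and} \qquad
\beta_k \psi \le \eta_k \text{ on } X_k.
\end{equation}
\end{lemm}

\begin{proof}
Choose the~$\beta_j$ one after the other, so large that~$M_j/\beta_j \le 2^{-j} \varepsilon$ and~$M_j/\beta_j \le 2^{-j} \eta_k/\beta_k$ for all~$k < j$.
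The first inequality in~\eqref{e:sandwich} holds because the terms of~$\psi$ are nonnegative.
For~$j \le k$ the set~$X_k$ lies in~$X_j$ or in~$X_{j+1}$, according to the parity of~$k - j$, so~$f_j$ vanishes on it.
Hence on~$X_k$ we have~$\beta_k \psi \le \beta_k \sum_{j > k} M_j/\beta_j \le \eta_k$.
\end{proof}

\section{One-dimensional \texorpdfstring{$XY$}{XY} models}
We recall the description of~$\rho_U$ in~\S\ref{ss:walk}, and prove Theorem~\ref{t:XY} in~\S\ref{ss:proof XY}.
Integrals over~$\T$ are taken with respect to Lebesgue measure, and~$|I|$ is the length of an arc~$I$.

\subsection{The Gibbs measure is a random walk}
\label{ss:walk}
The following fact is classical, and is also used in~\cite{vEnRus07,CorRiv15}.
We include a proof.

\begin{lemm}
\label{l:walk}
Let~$U \colon \T \to \R$ be continuous and put~$q := e^U / \int_{\T} e^U$.
The interaction defined by~$U$ has a unique Gibbs measure.
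Under it, $\theta_0$ and the differences~$\theta_n - \theta_{n+1}$ are independent, $\theta_0$ is uniform, and each difference has density~$q$.
\end{lemm}

\begin{proof}
Under the law just described, $(\theta_{-m}, \ldots, \theta_m)$ has density
$$ Q_m := \prod_{n=-m}^{m-1} q(\theta_n - \theta_{n+1}), $$
so this law satisfies the DLR equations.
Conversely, under any Gibbs measure the conditional density of~$(\theta_{-m}, \ldots, \theta_m)$, given the spins at the sites~$|n| \ge m + t$, is
$$ Q_m \cdot \frac{q^{*t}(\theta_{-m-t} - \theta_{-m}) \; q^{*t}(\theta_m - \theta_{m+t})}{q^{*(2m+2t)}(\theta_{-m-t} - \theta_{m+t})}, $$
where~$q^{*t}$ is the $t$-fold convolution of~$q$.
With~$c := \min q > 0$ we have $q^{*(t+1)} - 1 = (q - c) * (q^{*t} - 1)$ and~$\int_{\T} |q - c| = 1 - c$.
So~$q^{*t} \to 1$ uniformly, and letting~$t \to +\infty$ shows that the unconditional density is~$Q_m$.
\end{proof}

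\subsection{Proof of Theorem~\ref{t:XY}}
\label{ss:proof XY}
Subtracting a constant, assume~$\max U_0 = 0$, and fix~$r \ge 1$ and~$\varepsilon > 0$.
For~$k \ge 1$ let~$I_k$ be the closed arc of length~$\delta/k!$ centered at~$k/2 \bmod 1$, where~$\delta \in (0, \tfrac14)$ is so small that~$U_0$ vanishes on~$I_1 \cup I_2$.
Let~$J_k$ be the concentric open arc of twice the length.
Choose a smooth function~$f_k \ge 0$ that vanishes on~$I_k \cup I_{k+1}$ and satisfies~$e^{-f_k} \le |I_{k+1}|$ outside~$J_k \cup J_{k+1}$.

Apply Lemma~\ref{l:series} to~$(\hbeta_\ell)_{\ell \in \N}$ with~$X_k = I_k$, $M_k = \|f_k\|_{C^{r+k}}$, and~$\eta_k = 1$, and put~$U := U_0 - \psi$.
The series defining~$\psi$ converges in every~$C^s$ norm, so~$U$ is smooth, and~$\|U - U_0\|_{C^r} \le \varepsilon$.
By~\eqref{e:sandwich} we have~$\beta_k U \le -f_k$ on~$\T$ and~$\beta_k U \ge -1$ on~$I_k$.
Therefore
$$ \frac{\int_{\T \setminus J_k} e^{\beta_k U}}{\int_{\T} e^{\beta_k U}}
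\le
\frac{|J_{k+1}| + |I_{k+1}|}{e^{-1} |I_k|}
=
\frac{3e}{k+1}. $$
Thus the law of a difference~$\theta_n - \theta_{n+1}$ under~$\rho_{\beta_k U}$ tends to~$\delta_0$ along even~$k$, and to~$\delta_{1/2}$ along odd~$k$.
By Lemma~\ref{l:walk}, $\rho_{\beta_k U}$ tends to the ferromagnetic phase along even~$k$, and to the antiferromagnetic phase along odd~$k$.
\qed

\begin{rema}
\label{r:XY}
The set of functions~$U_0$ satisfying the conclusion of Theorem~\ref{t:XY} is closed in the~$C^\infty$ topology.
It contains the function~$U$ just constructed, since the partial sums of its series satisfy the hypothesis of the theorem.
So~$U$ is both chaotic and sensitive.
On the other hand, $U_0 = 0$ is sensitive and not chaotic.

One can also make~$\rho_{\beta U_0}$ converge to either phase.
Let~$U_0$ be smooth and negative outside~$\{0, \tfrac12\}$, with~$U_0(t) = -e^{-1/t^4}$ and~$U_0(\tfrac12 + t) = -e^{-1/t^2}$ for small~$t \neq 0$.
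It is flat at~$0$ and~$\tfrac12$, so cutting it off near these points shows that it belongs to the closed set above.
The integrals of~$e^{\beta U_0}$ near~$0$ and near~$\tfrac12$ are asymptotic to~$2(\log \beta)^{-1/4}$ and~$2(\log \beta)^{-1/2}$, and the rest is exponentially small.
Hence~$\rho_{\beta U_0}$ tends to the ferromagnetic phase.
Translating~$U_0$ by~$\tfrac12$ gives the antiferromagnetic phase.
\end{rema}

\section{Symbolic space}
The Main Lemma is proved in~\S\ref{ss:proof main}, Theorem~\ref{t:symbolic} in~\S\ref{ss:proof symbolic}, and Corollary~\ref{c:realization} in~\S\ref{ss:ground states}.

Put~$\Lambda_m := G \cap [-m, m)^d$.
For a subshift~$X$ let~$L_m(X)$ be the set of restrictions to~$\Lambda_m$ of points of~$X$, and for an invariant measure~$\rho$ let~$H_m(\rho)$ be the Shannon entropy of its marginal on~$\Lambda_m$.
Then
$$ h_\rho = \lim_{m \to +\infty} \frac{H_m(\rho)}{|\Lambda_m|}
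\quad \text{and} \quad
\htop(X) = \lim_{m \to +\infty} \frac{\log |L_m(X)|}{|\Lambda_m|}, $$
and by subadditivity both limits are infima.
We use one more textbook fact, the variational principle: every subshift~$X$ carries an invariant probability measure~$\nu$ with~$h_\nu = \htop(X)$, see~\cite{Kel98}.
For the subshifts needed in Theorem~\ref{t:symbolic} we exhibit~$\nu$ explicitly.

\subsection{Proof of the Main Lemma}
\label{ss:proof main}
Subtracting a constant, assume that $\max \varphi_0 = 0$, so that~$\varphi_0$ vanishes on every~$X_k$.
Put
$$ h_k := \htop(X_k) \quad \text{and} \quad \eta_k := (h_k - h_{k+1})/k. $$

\partn{1}
Given~$k$, choose~$m \ge k$ so large that
$$ \log \bigl( 3 |L_m(X_j)| \bigr) \le (h_j + \eta_k) |\Lambda_m| \quad \text{for } j = k, k+1. $$
Split~$\Sigma$ into three sets~$A_k$, $B_k$, $C_k$, according to whether the restriction to~$\Lambda_m$ lies in~$L_m(X_k)$, in~$L_m(X_{k+1}) \setminus L_m(X_k)$, or in neither.
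The function~$f_k := \log(3|F|) \cdot \mathbf{1}_{C_k}$ is locally constant, hence Lipschitz, and it vanishes on~$X_k \cup X_{k+1}$.

If a probability distribution splits its mass as~$p_1, p_2, p_3$ among three groups of at most~$N_1, N_2, N_3$ elements, then its entropy is at most $\log 3 + \sum p_i \log N_i = \sum p_i \log(3N_i)$.
So for every invariant probability measure~$\rho$,
$$ h_\rho
\le
\frac{H_m(\rho)}{|\Lambda_m|}
\le
\rho(A_k)(h_k + \eta_k) + \rho(B_k)(h_{k+1} + \eta_k) + \int f_k \dd\rho. $$
Since~$\rho(B_k) \le 1 - \rho(A_k)$ and~$h_k - h_{k+1} = k\eta_k$, this gives
\begin{equation}
\label{e:upper}
h_\rho - \int f_k \dd\rho
\le
h_k + \eta_k - k \eta_k \bigl( 1 - \rho(A_k) \bigr).
\end{equation}

\partn{2}
Apply Lemma~\ref{l:series} with~$M_k = \|f_k\|_{\Lip}$, and put~$\varphi := \varphi_0 - \psi$, so that $\|\varphi - \varphi_0\|_{\Lip} \le \varepsilon$.
Let~$\rho_k$ be an equilibrium state for~$\beta_k \varphi$, and let~$\nu$ be an invariant probability measure on~$X_k$ of entropy~$h_k$.
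By~\eqref{e:sandwich},
$$ h_k - \eta_k
\le
h_\nu + \int \beta_k \varphi \dd\nu
\le
h_{\rho_k} + \int \beta_k \varphi \dd\rho_k
\le
h_{\rho_k} - \int f_k \dd\rho_k. $$
Comparing with~\eqref{e:upper} we obtain~$\rho_k(A_k) \ge 1 - 2/k$.

Every point of~$A_k$ is within~$2^{-k}$ of~$X_k$.
Hence for every~$j \le k$ of the same parity as~$k$ we have~$\int \dist(x, X_j) \dd\rho_k(x) \le 2^{-k} + 2/k$.
Letting~$k \to +\infty$ with~$j$ fixed proves the Main Lemma.
\qed

\subsection{Proof of Theorem~\ref{t:symbolic}}
\label{ss:proof symbolic}
By a \emph{class modulo~$n$} we mean one of the~$n^d$ sets~$G \cap (g + n\Z^d)$.
Let~$p$ be the side of a cube containing all the sites on which~$\varphi_0$ depends, and put~$n_k := 2^k p$.
Let~$X_k$ be the subshift of configurations that, outside some class modulo~$n_k$, are identically~$0$ if~$k$ is even, and identically~$1$ if~$k$ is odd.

Clearly~$X_{k+2} \subset X_k$.
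When~$n_k$ divides~$m$,
$$ |F|^{|\Lambda_m|/n_k^d} \le |L_m(X_k)| \le n_k^d \, |F|^{|\Lambda_m|/n_k^d}, $$
so~$\htop(X_k) = n_k^{-d} \log |F|$, which is strictly decreasing in~$k$.
(To get a measure with this entropy, pick the class uniformly at random and fill it with independent uniform symbols.)
A cube of side~$p$ meets each class modulo~$n_k$ at most once, so on it every point of~$X_k$ agrees with an almost constant configuration.
Thus~$\varphi_0$ attains its maximum at every point of~$X_k$, and the Main Lemma applies to~$(\hbeta_\ell)_{\ell \in \N}$.

A configuration in~$\bigcap_k X_{2k}$ is nonzero at no more than one site.
For an invariant probability measure on this set, the infinitely many events~$\{x_g \neq 0\}$ are disjoint and have equal measure, so the measure is~$\delta_{\overline{0}}$.
Likewise, $\bigcap_k X_{2k+1}$ carries only~$\delta_{\overline{1}}$.
By compactness, the equilibrium states for~$\beta_k \varphi$ tend to~$\delta_{\overline{0}}$ along even~$k$ and to~$\delta_{\overline{1}}$ along odd~$k$, however they are chosen.
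\qed

\begin{rema}
\label{r:symbolic}
The set of potentials~$\varphi_0$ satisfying the conclusion of Theorem~\ref{t:symbolic} is closed for~$\|\cdot\|_{\Lip}$.
Almost constant configurations lie in every~$X_k \cup X_{k+1}$, so the partial sums of the series defining~$\varphi$ satisfy the hypothesis of the theorem.
Hence~$\varphi$ is both chaotic and sensitive, while~$\varphi_0 = 0$ is sensitive and not chaotic.
\end{rema}

\subsection{Prescribed ground states}
\label{ss:ground states}
To prove Corollary~\ref{c:realization} we free one class of sites in an arbitrary subshift.
We use the Loomis--Whitney inequality~\cite{LooWhi49}: if~$L$ is a finite subset of a product of~$N \ge 2$ sets, and~$L^{(i)}$ is its projection forgetting the $i$-th factor, then~$|L|^{N-1} \le \prod_i |L^{(i)}|$.

\begin{proof}[Proof of Corollary~\ref{c:realization}]
Let~$X$ be~$X^+$ or~$X^-$ and put~$h := \htop(X)$.
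Since~$X \neq \Sigma$, we have~$h < \log |F|$.
For~$n \ge 2$ let~$X[n]$ be the subshift of configurations that agree with a point of~$X$ outside some class modulo~$n$, and put~$N := n^d$.
When~$n$ divides~$m$,
$$ |F|^{|\Lambda_m|/N} \, |L_m(X)|^{1 - 1/N}
\le
|L_m(X[n])|
\le
N \, |F|^{|\Lambda_m|/N} \, |L_m(X)|, $$
where the lower bound is the Loomis--Whitney inequality with one factor for each class.
So~$\htop(X[n])$ is strictly larger than~$h$, and tends to~$h$ as~$n \to +\infty$.
We can therefore choose powers of two~$2 \le n_1 < n_2 < \cdots$ so that the subshifts~$X_k := X^+[n_k]$ for even~$k$, and~$X_k := X^-[n_k]$ for odd~$k$, satisfy the hypotheses of the Main Lemma with~$\varphi_0 = 0$.

It remains to see that an invariant probability measure~$\rho$ supported on~$X[n]$ for arbitrarily large~$n$ is supported on~$X$.
Fix~$m$ and let~$E$ be the set of configurations whose restriction to~$\Lambda_m$ is not in~$L_m(X)$.
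If~$x$ is in~$X[n]$ and~$\sigma^g x$ is in~$E$, then~$\Lambda_m + g$ meets the exceptional class of~$x$.
This happens for at most~$|\Lambda_m|$ elements~$g$ of~$\{0, \ldots, n-1\}^d$.
Averaging over~$g$ gives~$\rho(E) \le |\Lambda_m|/n^d$, and so~$\rho(E) = 0$.
\end{proof}

\end{document}
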